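\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Cyclic preferences in stable marriage]{Cyclic preferences and the mean number of Gale--Shapley proposals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Run the Gale--Shapley algorithm with $n$ men whose preferences are uniformly random and $n$ women whose preferences are fixed. Knuth conjectured in 1996 that the mean number of proposals is largest when the women's preferences are cyclic, and left its value in that case open. We compute this value exactly. It equals $(n+1)H_n-H_n^2-\pi^2/6+o(1)$, where $H_n$ is the harmonic number. We then prove Knuth's conjecture up to an additive error that tends to zero, and with no error when each woman lists the men around a common circle. We also show that the same expansion holds when both sides are uniformly random, which removes the $O(\log^4n)$ uncertainty in Knuth's estimate of 1976. The proofs combine a coupling between sampling with and without replacement with a determinantal formula for the man-optimal matching.
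\end{abstract}

\maketitle

\section{Introduction}

The algorithm of Gale and Shapley \cite{gs} finds a stable matching by letting the men propose in order of preference, each woman retaining her best suitor so far. Wilson \cite{wilson} observed that, when the men's lists are uniformly random, its running time is dominated by that of a coupon collector. The difference is that a man samples the women without replacement, whereas the collector samples with replacement. How much this saves depends on the women's lists, and it is natural to ask which lists make the algorithm slowest.

To be precise, label both the men and the women by $\Z/n\Z$, with $n\ge2$. A \emph{profile} assigns to each woman $w$ a strict order $\succ_w$ on the men. The men rank the women independently and uniformly at random. We write $R$ for the total number of proposals, which is also the sum of the ranks that the men give to their partners in the man-optimal stable matching. With $H_n=1+\frac12+\dots+\frac1n$, Wilson's bound reads $\EE R\le nH_n$. When all the women have the same list, $\EE R=(n+1)H_n-n$.

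The \emph{cyclic profile} is the one in which woman $w$ has the list
\[
w\ \succ_w\ w+1\ \succ_w\ \cdots\ \succ_w\ w+n-1 .
\]
Let $C_n$ be the corresponding value of $\EE R$. After examining small cases, Knuth \cite{knuth96} conjectured that
\begin{equation}\label{eq:knuth}
\EE R\le C_n\qquad\text{for every profile.}
\end{equation}
Our first result determines $C_n$. Let $\psi\colon[1,\infty)\to\R$ be the function which is affine between consecutive integers and satisfies $\psi(j)=j/(j+1)$ at every integer $j\ge1$.

\begin{theorem}\label{th:exact}
Let $U=1+U_1+\dots+U_{n-1}$, where the $U_i$ are independent and uniform on $[0,1]$. Then
\begin{equation}\label{eq:exact}
C_n=n\,(n+1)!\;\EE\left[\frac{\psi(U)}{U^{n+1}}\right].
\end{equation}
Consequently,
\begin{equation}\label{eq:expansion}
C_n=(n+1)H_n-H_n^2-\frac{\pi^2}{6}+O\left(\frac{\log^3n}{n}\right).
\end{equation}
\end{theorem}

For instance, $C_2=5/2$, $C_3=53/12$ and $C_4=4319/648$.

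Call a list \emph{circular} if it has the form $(a,a+1,a+2,\dots)$ or $(a,a-1,a-2,\dots)$ for some man $a$. Profiles made of such lists include the cyclic profile and, up to relabelling, every profile with identical lists.

\begin{theorem}\label{th:circular}
For every $n$ and every profile in which all the lists are circular, $\EE R\le C_n$.
\end{theorem}

For arbitrary profiles, we obtain \eqref{eq:knuth} up to a vanishing error.

\begin{theorem}\label{th:all}
There is an absolute constant $K$ such that, for every $n$ and every profile,
\[
\EE R\le C_n+Kn^{-1/5}.
\]
In particular, the maximum of $\EE R$ over all profiles is $(n+1)H_n-H_n^2-\pi^2/6+o(1)$.
\end{theorem}

Finally, we consider the classical model in which both sides are random.

\begin{theorem}\label{th:random}
If all $2n$ lists are independent and uniform, then
\[
\EE R=(n+1)H_n-H_n^2-\frac{\pi^2}{6}+O(n^{-1/5}).
\]
\end{theorem}

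\begin{remark}
We do not prove that one can take $K=0$ in Theorem \ref{th:all}. The exact inequality \eqref{eq:knuth} for arbitrary profiles therefore remains open.
\end{remark}

\section{Related work}

In his lectures \cite{knuth76}, Knuth sharpened Wilson's bound to $\EE R\le(n-1)H_n+1$ for every profile, and proved that $\EE R\ge nH_n-O(\log^4n)$ when the profile is uniformly random. The latter model was studied in depth by Pittel \cite{pittel89,pittel92}, who obtained in particular the typical order of the ranks in all the stable matchings, and by Knuth, Motwani and Pittel \cite{kmp}. We are not aware of an earlier expansion of $\EE R$ down to the constant term, whether for the cyclic profile, the random profile or the worst profile.

We use several classical ideas. Deleting repetitions from a sample drawn with replacement is a standard way of coupling the two sampling schemes, see for instance \cite[Section 3]{bps}. For stable marriage, it is the ``amnesiac'' algorithm of \cite{wilson,knuth76}. The probability that a given matching is stable was expressed as an integral by Knuth \cite{knuth76}, and first moment computations of this kind are the basis of \cite{pittel89,pittel92}. The cycles in Lemma \ref{lem:det} below are the rotations of Irving and Leather \cite{il}, which were counted in the random model by Pittel, Shepp and Veklerov \cite{psv}. The measures in Section \ref{sec:exact} are B-splines, in the geometric form given by Curry and Schoenberg \cite{cs}.

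Besides Hoeffding's inequality \cite{hoeffding}, we rely on the following facts about stable matchings.
\begin{itemize}
\item Whatever the order of the proposals, the algorithm gives every man his best partner among all stable matchings \cite{gs,mw}.
\item No man can obtain a partner whom he prefers by submitting a different list, the other lists being fixed \cite{df,roth}.
\item Given two stable matchings, assigning to each man the worse of his two partners yields a stable matching (Conway, see \cite{knuth76}).
\end{itemize}

\subsection*{Organization}
Section \ref{sec:coupling} describes the coupling and establishes the determinantal formula on which all four theorems rest. They are then proved, in order, in Sections \ref{sec:exact} to \ref{sec:random}. All implied constants are absolute.

\section{The coupling}\label{sec:coupling}

Give each man an independent Poisson process of rate $n$ on $\R_+$, whose points, called \emph{draws}, are marked by independent uniformly chosen women. Let $E_{mw}$ be the time of the first draw of man $m$ with mark $w$. These $n^2$ variables are independent standard exponentials. Man $m$ ranks the women by increasing values of $E_{mw}$, so that his list is his sequence of marks with the repetitions deleted.

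We run the algorithm with one active man at a time. The active man reads his next draw. If it is a repetition, nothing happens. Otherwise he proposes to the woman drawn. If she is free, she accepts and a new man enters. If not, she keeps the better of the two men, and the other one is active. The algorithm stops as soon as every woman has been drawn. Let $\mu_*$ be the resulting matching, viewed as a map from men to women, and set
\[
X_m=E_{m\mu_*(m)},\qquad T=\sum_mX_m .
\]

\begin{lemma}\label{lem:basic}
For every profile, $T$ is distributed as the maximum of $n$ independent standard exponentials, and
\begin{equation}\label{eq:rank}
\EE R=(n+1)\sum_m\EE\left[1-e^{-X_m}\right].
\end{equation}
\end{lemma}

\begin{proof}
Describe a draw by its mark and by the time elapsed since the previous draw of the same man. The identity of the active man depends only on the draws already read. The successive draws are therefore i.i.d., and placed end to end they form a marked Poisson process of rate $n$. The variable $T$ is the time at which this process has shown every mark. This proves the first claim.

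Now fix $m$ and condition on the draws of the other men. Consider the set of partners that $m$ obtains as his list ranges over all $n!$ orders, and let $a$ be its size. Since he cannot gain by changing his list, $\mu_*(m)$ is his favourite element of this set. Hence $X_m$ is exponential with rate $a$, which gives $\EE[1-e^{-X_m}]=1/(a+1)$, while the rank of $\mu_*(m)$ has mean $(n+1)/(a+1)$. Averaging and summing over $m$ yields \eqref{eq:rank}.
\end{proof}

In particular, $T$ is a sum of independent exponentials with rates $1,\dots,n$, so that
\begin{equation}\label{eq:T}
\EE e^{-sT}=\prod_{j=1}^n\frac{j}{j+s},\qquad \EE T=H_n,\qquad \EE T^2=H_n^2+\frac{\pi^2}{6}+O\left(\frac1n\right).
\end{equation}
We will also use $\PP(T>4\log n)\le n^{-3}$ and $\EE T^k=O(\log^kn)$ for $k\le4$.

We turn to the joint law of $X=(X_m)$. For a matching $\mu$ and two men $m,p$, define
\[
A_\mu(m,p)=\ind\{m\succ_{\mu(p)}p\},\qquad b_m(\mu)=1+\sum_pA_\mu(m,p).
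\]
Thus $b_m(\mu)-1$ women prefer $m$ to their partner. We call them the \emph{admirers} of $m$. The matching $\mu$ is stable if and only if $E_{m\mu(m)}<E_{mw}$ for every man $m$ and every admirer $w$ of $m$.

\begin{lemma}\label{lem:det}
For $s\in(0,\infty)^n$, let $Q_\mu(m,p)=A_\mu(m,p)/(b_m(\mu)-1+s_m)$. Then $\det(I-Q_\mu)\ge0$, and
\begin{equation}\label{eq:det}
\Phi(s):=\EE\left[e^{-\sum_ms_mX_m}\right]=\sum_\mu\det(I-Q_\mu)\prod_m\frac{1}{b_m(\mu)+s_m}.
\end{equation}
\end{lemma}

\begin{proof}
Give each man $m$ an independent exponential deadline $D_m$ of rate $s_m$. Call $\mu$ \emph{admissible} if it is stable and $E_{m\mu(m)}<D_m$ for all $m$. An admissible matching exists if and only if $\mu_*$ is admissible, which has probability $\Phi(s)$. In that case, by Conway's theorem, exactly one admissible matching is the worst for all the men. It thus suffices to show that the summand in \eqref{eq:det} is the probability that $\mu$ is this worst matching.

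Suppose that $\mu$ is admissible. If man $m$ has an admirer $w$ with $E_{mw}<D_m$, let $w(m)$ be his favourite such admirer, and draw an arrow from $m$ to her partner. We claim that $\mu$ is the worst admissible matching if and only if the arrows contain no cycle.

If there is a cycle, reassign each man $m$ on it to $w(m)$. No woman is worse off, and the deadlines are respected. A woman whom a man prefers to his new partner was not one of his admirers, so she does not prefer him to her new partner either. The new matching is therefore admissible, and $\mu$ is not the worst.

Conversely, let $\mu'\ne\mu$ be admissible and weakly worse for all the men, and let $M$ be the set of men whose partners differ. Take $m\in M$. The $\mu$-partner of the woman $\mu'(m)$ belongs to $M$, so he prefers her to his partner in $\mu'$. As $\mu'$ is stable, she must be an admirer of $m$. Hence $w(m)$ is defined, and either $w(m)=\mu'(m)$ or $m$ prefers $w(m)$ to $\mu'(m)$. In both cases $w(m)$ has different partners in $\mu$ and $\mu'$, in the second case because $\mu'$ is stable. Thus every man of $M$ has an arrow into $M$, and there is a cycle. This proves the claim.

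Admissibility means that, for each $m$, the variable $E_{m\mu(m)}$ is smaller than $D_m$ and than the $b_m(\mu)-1$ variables attached to his admirers. This has probability $\prod_m(b_m(\mu)+s_m)^{-1}$. Conditionally on this event, by lack of memory, the arrows are independent and $m$ points to $p$ with probability $Q_\mu(m,p)$. Distinct cycles of arrows are vertex-disjoint. By inclusion--exclusion, the probability that there is no cycle is
\[
\sum_{\mathcal C}(-1)^{|\mathcal C|}\prod_{(m\to p)\text{ in }\mathcal C}Q_\mu(m,p)=\det(I-Q_\mu),
\]
where $\mathcal C$ ranges over the families of vertex-disjoint directed cycles.
\end{proof}

For a set $W$ of men, let $A_{\mu,W}$ be the matrix obtained from $A_\mu$ by putting a $1$ in each diagonal position $(m,m)$ with $m\notin W$. Its vector of row sums is $b(\mu)-\ind_W$.

\begin{lemma}\label{lem:expand}
For all $s\in[0,\infty)^n$,
\begin{equation}\label{eq:lambda}
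\Phi(s)=\sum_{c\in\{1,\dots,n\}^n}\lambda_c\prod_m\frac1{c_m+s_m},
\qquad
\lambda_c=\sum_{(\mu,W):\ b(\mu)-\ind_W=c}(-1)^{|W|}\det A_{\mu,W}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, we may assume that all the $s_m$ are positive. Write $b=b(\mu)$, and let $A_\mu[J]$ be the principal submatrix indexed by $J$. Expanding $\det(I-Q_\mu)$ in principal minors shows that the summand in \eqref{eq:det} equals
\[
\sum_J(-1)^{|J|}\det A_\mu[J]\ \prod_{m\in J}\left(\frac1{b_m-1+s_m}-\frac1{b_m+s_m}\right)\prod_{m\notin J}\frac1{b_m+s_m}.
\]
The coefficient of the product corresponding to $c=b-\ind_W$ is
\[
(-1)^{|W|}\sum_{J\supset W}\det A_\mu[J]=(-1)^{|W|}\det A_{\mu,W}.
\]
It vanishes if some $c_m$ is zero, since $A_{\mu,W}$ then has a zero row.
\end{proof}

\section{Proof of Theorem \ref{th:exact}}\label{sec:exact}

We start with an arbitrary profile. Let $\theta$ be uniform on the simplex of probability vectors in $\R^n$. Computing $\int_{\R_+^n}e^{-\langle a,x\rangle}dx$ along rays, and then differentiating in $a_m$, gives for all $a\in(0,\infty)^n$
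\begin{equation}\label{eq:simplex}
\prod_p\frac1{a_p}=\EE\left[\frac1{\langle\theta,a\rangle^n}\right],
\qquad
\frac1{a_m}\prod_p\frac1{a_p}=n\,\EE\left[\frac{\theta_m}{\langle\theta,a\rangle^{n+1}}\right].
\end{equation}
Let $\nu_c$ be the law of $\langle\theta,c\rangle$. Representing $\theta$ by the spacings of $n-1$ uniform points in $[0,1]$, we see that $\nu:=\nu_{(1,2,\dots,n)}$ is the law of $U$. We now evaluate $\Phi(s,\dots,s)$ by \eqref{eq:lambda} and by \eqref{eq:T}, and obtain
\[
\sum_c\lambda_c\int\frac{\nu_c(du)}{(u+s)^n}=n!\int\frac{\nu(du)}{(u+s)^n},\qquad s\ge0.
\]
All these measures are supported in $[1,n]$. Expanding in powers of $1/s$ identifies the moments of the two sides, so that
\begin{equation}\label{eq:spline}
\sum_c\lambda_c\,\nu_c=n!\,\nu .
\end{equation}

On the other hand, let $(e_m)$ be the standard basis of $\R^n$. By \eqref{eq:rank} and \eqref{eq:lambda},
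\[
\EE R=(n+1)\sum_m\big(\Phi(0)-\Phi(e_m)\big)=(n+1)\sum_c\lambda_c\left(\prod_p\frac1{c_p}\right)\sum_m\frac1{c_m+1}.
\]
Write $1/(c_m+1)=\psi(c_m)/c_m$ and apply the second identity in \eqref{eq:simplex}. Together with \eqref{eq:spline}, this yields, for every profile,
\begin{equation}\label{eq:defect}
n\,(n+1)!\;\EE\left[\frac{\psi(U)}{U^{n+1}}\right]-\EE R
=n(n+1)\sum_c\lambda_c\,\EE\left[\frac{\psi(\langle\theta,c\rangle)-\sum_m\theta_m\psi(c_m)}{\langle\theta,c\rangle^{n+1}}\right].
\end{equation}

Suppose now that the profile is cyclic, and let $\mu$ be any matching. If woman $w$ has partner $p$, the men whom she admires form the half-open arc $[w,p)$, which is empty when $p=w$. We have
\[
\ind_{[w,p)}(m)-\ind_{[w,p)}(m-1)=\ind\{m=w\}-\ind\{m=p\}.
\]
Summing over the $n$ couples gives $b_m(\mu)-b_{m-1}(\mu)=1-1=0$. In other words, all the men have the same number of admirers. By \eqref{eq:lambda}, if $\lambda_c\ne0$, then the coordinates of $c$ lie in $\{j,j+1\}$ for some integer $j\ge1$. Since $\psi$ is affine on $[j,j+1]$, the right-hand side of \eqref{eq:defect} vanishes. This proves \eqref{eq:exact}.

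For the expansion, let $V$ have the law $n!\,u^{-n}\nu(du)$, which is a probability measure by \eqref{eq:simplex}. Then $C_n=n(n+1)\,\EE[\psi(V)/V]$. Moreover $\EE e^{-sT}=\EE[(1+s/V)^{-n}]$, and differentiating at $0$ gives
\[
\EE V^{-k}=\frac{\EE T^k}{n(n+1)\cdots(n+k-1)}.
\]
Since $\psi$ interpolates $u/(u+1)$ linearly, we have $\psi(u)/u=u^{-1}-u^{-2}+O(u^{-3})$ for $u\ge1$. Hence
\[
C_n=(n+1)\,\EE T-\EE T^2+O\left(\frac{\EE T^3}{n}\right),
\]
and \eqref{eq:expansion} follows from \eqref{eq:T}.\hfill\qedsymbol

\section{Proof of Theorem \ref{th:circular}}\label{sec:circular}

The function $\psi$ is concave, so each expectation on the right-hand side of \eqref{eq:defect} is nonnegative. It is therefore enough to prove that $\lambda_c\ge0$ for all $c$.

Column $p$ of $A_{\mu,W}$ is the indicator of an initial segment $S_w$ of the list of the woman $w=\mu(p)$. Man $p$ is the last element of this segment if $p\notin W$, and he comes just after it if $p\in W$. The family $S=(S_w)$ determines $c=\sum_w\ind_{S_w}$, and we group the terms of \eqref{eq:lambda} according to $S$.

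Let $\alpha_w\in\R^n$ have entry $+1$ at the last man of $S_w$, entry $-1$ at the next man on the list of $w$ (when these men exist), and zeros elsewhere. Let $\Omega$ and $\alpha$ be the matrices with columns $\ind_{S_w}$ and $\alpha_w$. We have $\det A_{\mu,W}=\operatorname{sgn}(\mu)\det\Omega$, so the total contribution of $S$ is
\[
\det\Omega\ \sum_\mu\operatorname{sgn}(\mu)\prod_p\alpha_{\mu(p)}(p)=\det\Omega\,\det\alpha=\det G,
\]
where $G(v,w)=\langle\ind_{S_v},\alpha_w\rangle$.

Assume that $\det G\ne0$. Since $\Omega$ is invertible, no segment is empty and at most one contains all the men. At least one does, since otherwise all the columns of $\alpha$ would have sum zero. The corresponding row of $G$ has a $1$ on the diagonal and zeros elsewhere, so we may delete this row and the corresponding column.

We now use that the lists are circular. Each remaining $\alpha_w$ equals $\pm(e_p-e_{p+1})$ for some edge $\{p,p+1\}$ of the circle, and these edges are distinct because $\alpha$ is invertible. Each remaining $S_v$ is a proper arc. It has at most two boundary edges, one of which is the edge of $v$. Every row of $G$ therefore has a $1$ on the diagonal and at most one other nonzero entry, equal to $\pm1$. The directed cycles formed by these off-diagonal entries are vertex-disjoint, and $\det G$ is a product of one factor $1\pm1$ per cycle. Hence $\det G\ge0$.\hfill\qedsymbol

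\section{Proof of Theorem \ref{th:all}}\label{sec:all}

For a general profile we do not control the signs of the $\lambda_c$. Instead, we use Lemma \ref{lem:det} to transfer large deviation bounds from independent exponentials to $X$.

\begin{lemma}\label{lem:transfer}
Fix a profile, and real numbers $s\ge1$ and $t,\delta>0$. For each matching $\mu$, let $\cB_\mu\subset\R_+^n$ be a Borel set, and let $P_\mu$ be the law of $n$ independent exponentials with rates $b_m(\mu)+s$. Then
\[
\PP\Big(X\in\cB_{\mu_*},\ T\le t,\ \min_mb_m(\mu_*)-1+s\ge\delta\Big)\le e^{st}\,(en)^{n/\delta}\,\max_\mu P_\mu(\cB_\mu).
\]
\end{lemma}

\begin{proof}
Take $s_m=s$ for all $m$ in Lemma \ref{lem:det}, and let $\mathcal M$ be the set of matchings with $\min_mb_m(\mu)-1+s\ge\delta$. For $\mu\in\mathcal M$, the entries of $Q_\mu$ are at most $1/\delta$ and its row sums are at most $1-1/n$. Thus
\[
\operatorname{tr}Q_\mu^k=\sum_{m,p}Q_\mu(m,p)\,Q_\mu^{k-1}(p,m)\le\frac n\delta\left(1-\frac1n\right)^{k-1},
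\]
and
\[
-\log\det(I-Q_\mu)=\sum_{k\ge1}\frac{\operatorname{tr}Q_\mu^k}{k}\le\frac n\delta\,(1+\log n).
\]
The terms of \eqref{eq:det} are nonnegative and their sum is at most $1$, so
\begin{equation}\label{eq:count}
\sum_{\mu\in\mathcal M}\prod_m\frac1{b_m(\mu)+s}\le(en)^{n/\delta}.
\end{equation}
Restricted to the event that $\mu$ is stable, the vector $(E_{m\mu(m)})_m$ has density $\prod_me^{-b_m(\mu)x_m}$. When $\sum_mx_m\le t$, this is at most $e^{st}\prod_me^{-(b_m(\mu)+s)x_m}$. Therefore
\[
\PP(\mu_*=\mu,\ X\in\cB_\mu,\ T\le t)\le e^{st}\,P_\mu(\cB_\mu)\prod_m\frac1{b_m(\mu)+s}.
\]
Summing over $\mathcal M$ and using \eqref{eq:count} concludes the proof.
\end{proof}

From now on we assume, as we may, that $n$ is large, and we write $L=\log n$. Let $g(x)=x-1+e^{-x}\ge0$. By Lemma \ref{lem:basic},
\begin{equation}\label{eq:g}
\EE R=(n+1)H_n-(n+1)\,\EE\Big[\sum_mg(X_m)\Big].
\end{equation}
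We will show that $\sum_mg(X_m)$ is, with high probability, at least about $T^2/n$.

Take $s=\delta=\sqrt n$, $t=4L$ and $\varepsilon=n^{-1/4}L$. Let
\[
F_\mu(z)=\frac1n\sum_m\left(1-e^{-(b_m(\mu)+s)z}\right),\qquad z\ge0,
\]
and let $\cB_\mu$ be the set of vectors whose empirical distribution function differs from $F_\mu$ by more than $2\varepsilon$ somewhere. Hoeffding's inequality, applied at the points where $F_\mu=k/n$ with $0<k<n$, gives $P_\mu(\cB_\mu)\le2n\exp(-2\sqrt nL^2)$. In Lemma \ref{lem:transfer}, the condition involving $\delta$ is automatic and the prefactor is $\exp(O(\sqrt nL))$. Hence the event
\[
\mathcal G=\{T\le4L,\ X\notin\cB_{\mu_*}\}
\]
has probability $1-O(n^{-3})$. On $\mathcal G$, the empirical law of the $X_m$ is close to a mixture of exponential laws.

To exploit this, let $q(u)=u^2/2-2u+1$ and $q_L(u)=q(\min(u,L))$. If $\xi$ is a standard exponential, then
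\begin{equation}\label{eq:q}
\EE\,q_L(\rho\xi)\ge-O(n^{-1/3}L^2)\qquad\text{uniformly in }\rho>0 .
\end{equation}
Indeed, $q_L\ge-1$ everywhere and $q_L\ge7$ on $[6,\infty)$, so for $\rho\ge3$ the expectation is at least $8e^{-2}-1>0$. For $\rho\le3$, we use $\EE\,q(\rho\xi)=(\rho-1)^2\ge0$ and
\[
\EE\left[q(\rho\xi)-q_L(\rho\xi)\right]\le\tfrac92\,\EE\left[\xi^2\,\ind\{\xi>L/3\}\right]=O(n^{-1/3}L^2).
\]

We now work on $\mathcal G$ and put $y=T/n$. The function $z\mapsto q_L(z/y)$ has total variation at most $L^2$. Its integrals against the empirical law and against $dF_{\mu_*}$ thus differ by at most $2\varepsilon L^2$, and \eqref{eq:q} gives
\begin{equation}\label{eq:emp}
\frac1n\sum_mq_L(X_m/y)\ge-O(n^{-1/4}L^3).
\end{equation}
Moreover, for all $x\ge0$,
\begin{equation}\label{eq:point}
g(x)-2yx+y^2\ge y^2q_L(x/y)-(Ly)^3 .
\end{equation}
For $x\le Ly$, this follows from $g(x)\ge x^2/2-x^3/6$. For $x\ge Ly$, the right-hand side is constant, while the left-hand side has derivative $1-e^{-x}-2y\ge Ly/2-2y\ge0$, because $Ly\le1$. Summing \eqref{eq:point} over $x=X_m$ and using \eqref{eq:emp}, we find that on $\mathcal G$
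\[
\sum_mg(X_m)\ge\frac{T^2}{n}\left(1-O(n^{-1/4}L^3)\right).
\]
Outside $\mathcal G$ we use $g\ge0$, and $\EE[T^2\ind_{\mathcal G^c}]=O(n^{-3/2}L^2)$ by the Cauchy--Schwarz inequality. Thus \eqref{eq:g} yields
\[
\EE R\le(n+1)H_n-\EE T^2+O(n^{-1/4}L^5),
\]
uniformly over profiles. The theorem follows from \eqref{eq:T} and \eqref{eq:expansion}.\hfill\qedsymbol

\section{Proof of Theorem \ref{th:random}}\label{sec:random}

The upper bound follows by averaging Theorem \ref{th:all} over the profile. For the lower bound, we first show that the defining feature of the cyclic case persists approximately: all the men have nearly the same number of admirers.

\begin{lemma}\label{lem:admirers}
Let $N_w$ be the number of men who propose to $w$, and let $\beta=\sum_w(N_w+1)^{-1}$. If the profile is uniformly random, then with probability $1-O(n^{-3})$,
\[
\beta\ge\frac n{5L}\qquad\text{and}\qquad\max_m|b_m(\mu_*)-\beta|\le2n^{3/5}.
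\]
\end{lemma}

\begin{proof}
We first bound the number of proposals of each man, by an argument in the spirit of \cite{kmp}. Let $\ell=\lceil L^2\rceil$. With probability $1-O(n^{-3})$, the algorithm reads at most $4nL$ draws. Consider, among the first $\lfloor4nL\rfloor$ draws, those that fall on a given woman, or those that fall on the current partner of a given man. Each of these $2n$ counts is dominated by a binomial variable with mean at most $4L$. They are therefore all less than $\ell$, with probability $1-O(n^{-3})$.

Given the past, a proposal to a woman who has had $k$ suitors is accepted with probability $1/(k+1)$. So the probability that $\ell^2$ consecutive proposals are all turned down at once, by women with fewer than $\ell$ suitors, is at most $n^2(1-1/\ell)^{\ell^2}=O(n^{-3})$. Outside these exceptional events, each man is accepted at most $\ell$ times and makes at most $\ell^3$ proposals. Also, by convexity, $\beta\ge n^2/(n+R)\ge n/(5L)$.

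Now condition on the men's draws, on the run of the algorithm, and on the order in which each woman ranks her suitors. The women's lists are then independent, and uniform among the extensions of these orders. A man $m$ is not admired by any woman to whom he proposed. Each other woman $w$ admires him independently, with probability $1/(N_w+1)$. On the event considered above, $b_m(\mu_*)-1$ is thus a sum of at most $n$ independent indicators, with mean between $\beta-\ell^3$ and $\beta$. Hoeffding's inequality and a union bound over $m$ finish the proof.
\end{proof}

We apply Lemma \ref{lem:transfer} conditionally on the profile, with $s=1$, $t=4L$ and $\delta=n/(6L)$. The prefactor is $\exp(O(L^2))$. Writing $\zeta_m=(b_m(\mu)+1)x_m$, we take
\[
\cB_\mu=\Big\{x:\ \sum_m\zeta_m<n-n^{3/4}\quad\text{or}\quad\sum_m\zeta_m^2>2n+n^{3/4}\Big\}.
\]
Under $P_\mu$, the $\zeta_m$ are independent standard exponentials. Truncating them at $n^{1/10}$ and using Hoeffding's inequality gives $P_\mu(\cB_\mu)=O(n\exp(-n^{1/10}))$.

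Together with Lemma \ref{lem:admirers}, this shows that with probability $1-O(n^{-3})$ we have both $X\notin\cB_{\mu_*}$ and $b_m(\mu_*)+1=\beta\,(1+O(n^{-1/4}))$ for all $m$. On this event,
\[
T\ge\frac n\beta\left(1-O(n^{-1/4})\right),\qquad\sum_mX_m^2\le\frac{2n}{\beta^2}\left(1+O(n^{-1/4})\right).
\]
Since $g(x)\le x^2/2$, it follows that
\[
\sum_mg(X_m)\le\frac{T^2}{n}\left(1+O(n^{-1/4})\right).
\]
On the complementary event we use $\sum_mg(X_m)\le T$, which contributes $O(n^{-3/2}L)$ to the expectation by the Cauchy--Schwarz inequality. Therefore \eqref{eq:g} gives
\[
\EE R\ge(n+1)H_n-\EE T^2-O(n^{-1/4}L^2),
\]
and \eqref{eq:T} completes the proof.\hfill\qedsymbol

\end{document}
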